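\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=25mm]{geometry}
\newcommand{\s}{\sigma}
\newcommand{\be}{\beta}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Jl}{J_\ell}
\newcommand{\bs}{\boldsymbol{\sigma}}
\newcommand{\btau}{\boldsymbol{\tau}}
\newcommand{\bxi}{\boldsymbol{\xi}}
\newcommand{\bet}{\boldsymbol{\eta}}
\newcommand{\bal}{\boldsymbol{\alpha}}
\newcommand{\bga}{\boldsymbol{\gamma}}
\newcommand{\bom}{\boldsymbol{\omega}}
\newcommand{\bze}{\boldsymbol{\zeta}}
\newcommand{\vm}{\boldsymbol{m}}
\newcommand{\vh}{\boldsymbol{h}}
\newcommand{\vv}{\boldsymbol{v}}
\newcommand{\vn}{\boldsymbol{n}}
\newcommand{\vz}{\boldsymbol{z}}
\newcommand{\vw}{\boldsymbol{w}}
\newcommand{\ve}{\boldsymbol{e}}
\newcommand{\vM}{\boldsymbol{M}}
\newenvironment{result}[1]{\begin{quote}\textbf{(#1)}\ \itshape}{\end{quote}}

\begin{document}

\title{\Large\bf Complete Breaking of Pattern Symmetry in\\ {\boldmath$1\!+\!\infty$} Dimensional Attractor Neural Networks}
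\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{center}
PACS: 87.30, 05.20
\end{center}

\begin{abstract}
\noindent
We analyse attractor networks that store $p$ patterns in both nearest-neighbour and infinite-range Hebbian-type synapses, without the `pure state' ansatz on which their known phase diagrams rest. We prove that the ansatz gives the correct free energy for all couplings and noise levels if and only if $p\leq 2$. For every $p\geq 3$, and either sign of the short-range coupling, there is a low-noise phase in which each equilibrium state has non-zero overlaps with all $p$ patterns, no two of equal size. This phase has at least $2^p p!$ equilibrium states, rather than $2p$. In an explicit range of couplings the zero-noise overlaps are even linearly independent over the rationals. We list all locally stable pure states at zero noise: for $p\geq3$ there are at most two per pattern, up to sign. We also obtain the continuous transition line and the quartic Landau coefficients in closed form. The symmetric mixture of all patterns can replace the pure states at this line precisely when $3\leq p\leq 13$ or $p=15$. The equilibrium results hold for sequential and parallel dynamics.
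\end{abstract}

\tableofcontents

\section{Introduction}

An infinite-range Hopfield network with finitely many random patterns has a simple ordered phase: each equilibrium state is correlated with one pattern only \cite{ags}. Mixtures of patterns exist as well, including asymmetric ones \cite{ags,gayrard}, but they are at best metastable. The rigorous theory of such networks now extends to extensively many patterns \cite{ali}. Much less is known about networks with spatial structure. Skantzos and Coolen \cite{sc} introduced a tractable example by adding Hebbian-type synapses between neighbours on a chain; for one pattern this is the model of Nagle and Kardar \cite{nagle,kardar}. They expressed the free energy through a random recursion of the type of \cite{brandtgross}, assumed that a single overlap condenses, and evaluated the resulting equations numerically. They found several coexisting pure states, and phase diagrams whose complexity grows with the number $p$ of patterns. The model was extended under the same ansatz in \cite{sc2}, and revisited with replicated transfer matrices in \cite{nc}. The simulations offered in \cite{sc,sc2} in support of the ansatz have $p=2$. To our knowledge its validity for larger $p$ has not been settled.

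Here we prove that the ansatz is correct for $p=2$ and fails for every $p\geq3$, and we determine what symmetry the true states have. Write $\Jl$ and $J_s$ for the long- and short-range couplings. In the competition regime $J_s<0<\Jl$, which is the main subject of \cite{sc}, we show that for $\Jl\leq2(p-1)|J_s|$ every non-trivial locally stable state at zero noise has $p$ non-zero overlaps of distinct sizes. This range is optimal up to a factor $1+\mathcal{O}(4^{-p})$. At low noise the equilibrium states have the same property throughout $3|J_s|<\Jl\leq 2(p-1)|J_s|$, and a phase of the same kind exists for $J_s>0$. The cause is a finite density of clusters that can be reversed at no energy cost. Such clusters are a known source of residual entropy in random chains, where they are described by excursions of a random walk \cite{dvp,schroder}. What is new here is that they carry a vector moment in pattern space, and that one can construct such a cluster whenever the overlaps satisfy a suitable linear relation. The infinite-range synapses then destabilise the relation.

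We begin by reducing both types of dynamics to one minimisation over all $p$ overlaps, and we solve the case $p=2$ by factorisation. For $p\geq3$ we construct the degenerate clusters, deduce the properties of the locally stable states, and bound the coupling at which order sets in. We then expand the free energy around the paramagnetic state, and finally compare with known limits. All results are analytical.

\section{Model Definitions}

The network has $N$ neurons $\s_i=\pm1$ on an open chain. They are updated, in random order or all at once, according to
\[
{\rm Prob}[\s_i(t+1)=\pm1]=\frac12\Big[1\pm\tanh\Big(\be\sum_{j\neq i}J_{ij}\s_j(t)\Big)\Big],
\qquad
J_{ij}=\Big[\frac{\Jl}{N}+J_s(\delta_{i,j+1}+\delta_{i,j-1})\Big]\bxi_i\cdot\bxi_j .
\]
The noise level is $T=\be^{-1}$. The $\bxi_i\in\{-1,1\}^p$ are independent and uniformly distributed, $\E$ denotes the average over them, and $p$ is fixed as $N\to\infty$. This is the model of \cite{sc} without thresholds or pattern-independent synapses, as in the phase diagrams given there. We take $\Jl>0$ unless stated otherwise. The overlap vector is $\vm(\bs)=N^{-1}\sum_i\s_i\bxi_i$.

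For $\vh\in\mathbb{R}^p$ we define the chain in a field,
\begin{equation}
W(\bs)=\sum_i b_i\s_i\s_{i+1}+\sum_i(\vh\cdot\bxi_i)\s_i,
\qquad b_i=J_s\,\bxi_i\cdot\bxi_{i+1},
\qquad g_N(\vh)=\frac1{\be N}\log\sum_{\bs}e^{\be W(\bs)},
\label{eq:W}
\end{equation}
with $g_N=N^{-1}\max W$ at $T=0$. Deleting every $L$-th bond changes $g_N$ by at most $p|J_s|/L$ and leaves independent pieces. Hence $g_N$ converges almost surely to a non-random function $g$. The convergence is uniform on bounded sets, since the $g_N$ have a common Lipschitz constant. The limit is convex, is invariant under the $2^pp!$ signed permutations of the components of $\vh$, differs from its $T=0$ value by at most $T\log2$, and obeys
\begin{equation}
|g(\vh+\vv)-g(\vh)|\leq\E|\vv\cdot\bxi|\leq|\vv| .
\label{eq:lip}
\end{equation}

For sequential dynamics the free energy per neuron is
\begin{equation}
f=\min_{\vm\in\mathbb{R}^p}\phi(\vm),\qquad \phi(\vm)=\tfrac12\Jl|\vm|^2-g(\Jl\vm).
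\label{eq:phi}
\end{equation}
The argument is standard. Let $\phi_N$ be $\phi$ with $g_N$ in place of $g$. We have $\frac12|\vm(\bs)|^2\geq\vm\cdot\vm(\bs)-\frac12|\vm|^2$, with equality at $\vm=\vm(\bs)$. So, apart from a constant factor, the partition function is at least $e^{-\be N\phi_N(\vm)}$ for every $\vm$, while the configurations with $\vm(\bs)=\vm$ contribute at most this amount. Since $\vm(\bs)$ takes at most $(N+1)^p$ values, (\ref{eq:phi}) follows, and $\vm(\bs)$ concentrates on the set of minimisers.

For parallel dynamics, two consecutive states have stationary weight $\exp[\be\sum_{i\neq j}\s_iJ_{ij}\s'_j]$ \cite{peretto}. Put $\btau=(\s_1,\s_2',\s_3,\ldots)$ and $\btau'=(\s'_1,\s_2,\s'_3,\ldots)$. Up to a bounded factor, this weight is the product of the sequential weights of $\btau$ and $\btau'$ and of
\[
\exp\Big[-\tfrac14\be N\Jl\big(|\vm(\btau)-\vm(\btau')|^2+|\vm(\bs)-\vm(\bs')|^2\big)\Big]\leq1 .
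\]
The last factor equals one if $\btau$ and $\btau'$ have equal overlaps on the odd sites and equal overlaps on the even sites. Fixing these partial overlaps at their most probable values costs only a power of $N$. Therefore $f_{\rm par}=2f$, and $\vm(\bs)$ and $\vm(\bs')$ concentrate near a common minimiser of $\phi$. The substitution $\bs'\to-\bs'$ reverses the signs of $\Jl$ and $J_s$, and turns fixed points into 2-cycles. This proves, for all $p$, the reflection symmetry found in \cite{sc}.

We call the local minima of $\phi$ \emph{locally stable states}, and its global minima \emph{equilibrium states}. A state is \emph{pure} if exactly one $m_\mu$ is non-zero; the ansatz of \cite{sc} restricts $\phi$ to a coordinate axis. A state is \emph{fully asymmetric} if $|m_1|,\ldots,|m_p|$ are non-zero and distinct. Such a state has $2^pp!$ different images under the symmetries of $\phi$.

At a locally stable state, with $\vh=\Jl\vm$, all small $\vv$ satisfy
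\begin{equation}
g(\vh+\vv)\leq g(\vh)+\vm\cdot\vv+\frac{|\vv|^2}{2\Jl}.
\label{eq:stable}
\end{equation}
By convexity $g$ is then differentiable at $\vh$, with gradient $\vm$, even at $T=0$. From (\ref{eq:lip}) we get $|\vm|\leq1$, and $|m_\mu|+|m_\nu|\leq\E|\xi^\mu+\xi^\nu|=1$ for $\mu\neq\nu$. Thus locally stable states obey
\begin{equation}
|\vh|\leq\Jl,\qquad s(\vh)\equiv\max_{\mu\neq\nu}\big(|h_\mu|+|h_\nu|\big)\leq\Jl .
\label{eq:apriori}
\end{equation}

\section{Solution for $p=2$}

With two patterns there are two kinds of site, according to the sign of $\xi_i^1\xi_i^2$. Bonds between sites of different kinds vanish. The fields are $\pm(h_1+h_2)$ on one kind and $\pm(h_1-h_2)$ on the other, and the two kinds are statistically equivalent. Hence $g(\vh)=\frac12[g(h_1+h_2,0)+g(h_1-h_2,0)]$, and
\begin{equation}
\phi(m_1,m_2)=\tfrac12\big[\psi(m_1+m_2)+\psi(m_1-m_2)\big],\qquad\psi(x)=\phi(x,0).
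\label{eq:p2}
\end{equation}
So $\min\phi=\min\psi$, and every local minimum of $\psi$ gives a pure state that is stable in all directions. For $p=2$ the restriction to pure states therefore gives the exact free energy. It does miss some states: if $\psi$ has $k$ local minima, then $\phi$ has $k^2$.

\section{Solution and Phase Diagrams for $p\geq3$}

We choose units in which $J_s=\pm1$, and write $q=p-2\geq1$. The operator $F_\mu$ reverses component $\mu$ of a vector, so $\bet\cdot F_\mu\bet=q$ for every sign vector $\bet\in\{-1,1\}^p$. The coordinate vectors are $\ve_1,\ldots,\ve_p$.

\subsection*{Degenerate Words and Local Stability}

A \emph{word} is a finite sequence $(\bet_1,\ldots,\bet_L)$ of sign vectors. We regard it as the pattern variables of $L$ consecutive neurons, with $W$ defined as in (\ref{eq:W}). The word is \emph{degenerate at $\vh$} if there is a non-zero $\vM\in\mathbb{Z}^p$ with the following property. For each of the four choices of the end spins $\s_1,\s_L$, the maximum of $W$ over the interior spins is attained by two configurations whose values of $\sum_i\s_i\bet_i$ differ by $2\vM$.

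We claim that one degenerate word implies, with $\vv=\vM/|\vM|$ and for all real $t$,
\begin{equation}
g(\vh+t\vv)+g(\vh-t\vv)-2g(\vh)\geq\frac{2^{-pL}}{\be L}\log\Big[1+4^{-L}(\cosh2\be t-1)\Big].
\label{eq:second}
\end{equation}
Divide the chain into segments of length $L$. Asymptotically, $2^{-pL}N/L$ of them carry the word. Let $\mathcal{F}$ denote all spins except the interior spins of these segments. Let $Y=\be t\,\vv\cdot\sum_i\s_i\bxi_i$, and let brackets denote the average with weight $e^{\be W}$. At finite $N$ the left side of (\ref{eq:second}) is $(\be N)^{-1}\log[\langle e^Y\rangle\langle e^{-Y}\rangle]$. By the Cauchy--Schwarz inequality,
\[
\langle e^Y\rangle\langle e^{-Y}\rangle\geq\min_{\mathcal{F}}\ \langle e^Y|\mathcal{F}\rangle\langle e^{-Y}|\mathcal{F}\rangle .
\]
Given $\mathcal{F}$, the segments are independent. Each contributes a factor $\langle\cosh(Y'-Y'')\rangle$, where $Y'$ and $Y''$ are independent copies of its share of $Y$. Each of its two maximisers has conditional probability at least $2^{-L}$, and $|\vM|\geq1$. So the factor is at least $1+4^{-L}(\cosh2\be t-1)$, which proves (\ref{eq:second}).

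For $\be\to\infty$ the right side of (\ref{eq:second}) becomes a positive multiple of $|t|$, so $g$ has a cusp. For finite $\be$ it behaves as $2^{1-(p+2)L}\be t^2/L$ when $t\to0$. On the other hand, (\ref{eq:stable}) bounds the left side by $t^2/\Jl$. Hence a degenerate word of length $L$ at $\vh=\Jl\vm$ excludes local stability of $\vm$ whenever
\begin{equation}
0\leq T<2^{1-(p+2)L}\Jl/L .
\label{eq:criterion}
\end{equation}

\subsection*{Neutral Clusters and Pinning}

Let $\vh\neq0$. Our degenerate words consist of a cluster between two wings. A word $(\bet_1,\ldots,\bet_k)$ with bonds $b_i\geq0$ is a \emph{neutral cluster at level $u$} if its moment $\vM=\sum_i\bet_i$ is non-zero and the levels $u_i=u+\vh\cdot(\bet_1+\cdots+\bet_i)$ obey
\begin{equation}
u_k=u,\qquad |u_i|\leq b_i\quad(1\leq i<k).
\label{eq:neutral}
\end{equation}
If extra fields $u$ and $-u$ act on its first and last neuron, summation by parts gives
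\[
W+u(\s_1-\s_k)=\sum_{i<k}\big[b_i\s_i\s_{i+1}+u_i(\s_i-\s_{i+1})\big]\leq\sum_{i<k}b_i .
\]
Both uniform configurations attain this bound, and their values of $\sum_i\s_i\bet_i$ differ by $2\vM$.

The wings must supply the extra fields whatever the rest of the chain does. We fix the outer end spin of a wing and maximise over its other spins in turn, using
\begin{equation}
\max_{\s=\pm1}\,(y\s+b\s\s')=\max(|y|,b)+c_b(y)\s',\qquad c_b(y)=\max\{-b,\min(y,b)\}\qquad(b\geq0).
\label{eq:clip}
\end{equation}
The total fields on successive neurons thus obey $y_{i+1}=c_{b_i}(y_i)+\vh\cdot\bet_{i+1}$. We say that a wing \emph{pins the field $u$ on $\bet$} if its last neuron is joined to $\bet$ by a bond of value $u$, and has total field $y\geq|u|$ for both values of the end spin. In that case one configuration of the wing, with last spin $+1$, is optimal for both states of the neuron $\bet$. Note that pinning $u$ on $\bet$ is the same as pinning $-u$ on $-\bet$. We conclude that \emph{a neutral cluster at level $u$, with wings that pin $u$ on its first vector and $-u$ on its last, is a degenerate word.}

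Let $\bga$ be a sign vector with $x=\vh\cdot\bga>0$. For $J_s=1$, the word $(\bga,\bga,\ldots,\bga)$ has $y_{n+1}=c_p(y_n)+x$, so it ends with $y\geq p$ if it is long enough. For $J_s=-1$, choose $\kappa$ with $d=h_\kappa\gamma_\kappa\geq x/p$ and repeat the pair $(-F_\kappa\bga,\bga)$. All bonds equal $q$, and the total fields on successive copies of $\bga$ obey
\[
y_{n+1}=c_q\big(c_q(y_n)-x+2d\big)+x\geq\min\{q+x,\ c_q(y_n)+2d\}.
\]
So this word ends with $y\geq q$ if it is long enough. In both cases the length needed is bounded in terms of $p$ and a lower bound on $x$.

Now let $\vh\cdot\bet\geq0$. The vectors $F_\kappa\bet$ add up to $q\bet$, and they span $\mathbb{R}^p$ because $p\neq2$. Hence $\max_\kappa\vh\cdot F_\kappa\bet$ is positive. By compactness it is at least a positive constant, depending only on $p$, times $|\vh|$. Taking $\bga=F_\kappa\bet$ gives:
\begin{equation}
\mbox{for $J_s=-1$, the field $-q$ can be pinned on every $\bet$ with $\vh\cdot\bet\geq0$.}
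\label{eq:pin}
\end{equation}

\subsection*{Instability of States with a Residual Symmetry}

Let $J_s=-1$. We will show that a degenerate word exists at every $\vh\neq0$ with $s(\vh)\leq2p-2$ that is not fully asymmetric. There are two cases: ($i$) $h_\mu=0$ for some $\mu$, and ($ii$) $|h_\mu|=|h_\nu|=t>0$ for some $\mu\neq\nu$.

Choose $\bet$ to minimise $|\vh\cdot\bet|$, in case ($ii$) under the constraint $h_\mu\eta_\mu+h_\nu\eta_\nu=0$. Choose its overall sign so that $x=\vh\cdot\bet\geq0$. In case ($ii$), name the two indices so that $h_\mu\eta_\mu=t$. If $x>0$, some unconstrained index $\kappa$ has $h_\kappa\eta_\kappa>0$, and minimality gives
\begin{equation}
\vh\cdot F_\kappa\bet=x-2h_\kappa\eta_\kappa\leq-x .
\label{eq:minimal}
\end{equation}
In particular $x\leq2p-2$. Put $b=q$ if $x\leq2q$, and $b=p$ otherwise. In both situations $|x-b|\leq q$, because $p\geq3$. Consider the following words, started at level $u=-b$:
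\[
\begin{array}{lllll}
 & \bet' & \mbox{word} & \mbox{bonds} & \mbox{levels }u_1,u_2,\ldots\\[1mm]
(i) & F_\mu\bet & (\bet,\,-\bet') & q & x-b,\ -b\\[1mm]
(ii) & F_\mu F_\nu\bet\quad & (\bet,\,-F_\mu\bet,\,F_\mu\bet,\,-\bet')\quad & q,\ p,\ q\quad & x-b,\ 2t-b,\ x-b,\ -b
\end{array}
\]
Both have moment $\bet-\bet'\neq0$. Since $2t\leq2p-2=p+q$, both satisfy (\ref{eq:neutral}).

It remains to pin $-b$ on $\bet$ and on $\bet'$. The vector $\bet'$ has the same field $x$ and also satisfies (\ref{eq:minimal}), so it suffices to treat $\bet$. For $b=q$ we use (\ref{eq:pin}). For $b=p$, the vector $\bga=-F_\kappa\bet$ has field at least $x>2q$, so a wing ending in $\bga$ pins $+q$ on an extra copy of $\bet$. That copy has total field $q+x>3q\geq p$, and its bond to $\bet$ is $-p$. It therefore pins $-p$ on $\bet$, as required.

For $J_s=1$ and $\vh=H\ve_1$ with $0<H\leq2q$, take any $\bet$ with $\eta_1=1$. Then $(\bet,F_1\bet)$ is a neutral cluster at level $-q$. A wing of copies of $-F_1\bet$ pins $-q$ on its first vector, and a wing of copies of $\bet$ pins $+q$ on its second.

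For $|\vh|\geq\delta$, the lengths of all these words are bounded in terms of $p$ and $\delta$. Together with (\ref{eq:apriori}) and (\ref{eq:criterion}) this proves:

\begin{result}{A}
Let $p\geq3$, and let $\vm\neq0$ be locally stable at $T=0$. If $J_s=-1$ and $\Jl\leq2(p-1)$, then $\vm$ is fully asymmetric. If $J_s=1$ and $\Jl\leq2(p-2)$, then $\vm$ is not pure. For each $\delta>0$ there is $T_0(p,\delta)>0$ such that, for $T<T_0$, the same conclusions hold for all locally stable states with $\Jl|\vm|\geq\delta$.
\end{result}

We can now find all stable pure states $m\ve_1$ at $T=0$, for any $\Jl$. Put $H=\Jl m>0$. The words above exclude $H\leq2q$ for $J_s=1$, and $H\leq2p-2$ for $J_s=-1$. For larger $H$, absorb $\xi_i^1$ into $\s_i$, take $\vh$ close to $H\ve_1$, and start from the configuration with all spins up. Reversing an interval lowers $W$ by twice the sum of its fields and its boundary bonds. All bonds are at least $-q$ for $J_s=1$, and at least $-p$ for $J_s=-1$. So no reversal pays if $H>2q$ or $H>2p$, respectively, and then $g$ is locally affine with gradient $\ve_1$.

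For $J_s=-1$ and $2p-2<H<2p$, the only favourable reversal is that of a single spin between two bonds $-p$. Such bonds occur independently with probability $w=2^{1-p}$. Maximal runs of $n$ of them have density $(1-w)^2w^n$. Within a run all fields are equal, and $\lfloor n/2\rfloor$ spins are reversed. The density of reversed spins is thus $w^2/(1+w)$, and $g$ is again locally affine. By symmetry its gradient points along $\ve_1$, and its size is
\begin{equation}
m^\star_p=1-\frac{2}{2^{p-1}(2^{p-1}+1)} .
\label{eq:mstar}
\end{equation}
At $H=2p$ the gradient jumps, which excludes stability. Where $g$ is affine, every solution of $\vm=\nabla g(\Jl\vm)$ is a local minimum of $\phi$. Hence:

\begin{result}{B}
For $p\geq3$ and $T=0$, the locally stable pure states with $m>0$ are exactly the following. For $J_s=1$: $m=1$ when $\Jl>2(p-2)$. For $J_s=-1$: $m=1$ when $\Jl>2p$, and $m=m_p^\star$ when $2(p-1)<\Jl m_p^\star<2p$.
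\end{result}

In particular, the range of $\Jl$ in (A) cannot be enlarged for $J_s=1$, and cannot be enlarged by more than the factor $1/m^\star_p=1+\mathcal{O}(4^{-p})$ for $J_s=-1$.

\subsection*{Rational Independence of the Overlaps}

For weaker fields we can destabilise an arbitrary relation $\vn\cdot\vh=0$, with $\vn\in\mathbb{Z}^p$ and $\vn,\vh\neq0$. We use the elementary one-dimensional case of Steinitz's rearrangement argument. Suppose that a finite collection of real steps leads from one point of an interval $I$ to another, and that the lengths of any positive step and any negative step add up to at most the length of $I$. Then the steps can be ordered so that the walk stays in $I$. Indeed, while steps of both signs remain, one of the two signs is allowed. After that the walk moves monotonically to its end point.

\medskip\noindent
{\em The case $J_s=-1$.} Assume $|\vh|\leq\sqrt{2/3}\,q$ and $s(\vh)\leq p$. Choose sign vectors $\bom^1,\ldots,\bom^p$ in turn, each minimising $R_j=|\vh\cdot\bom^j|$ outside the span of its predecessors. Then $R_1\leq\cdots\leq R_p$. A $j$-dimensional subspace contains at most $2^j$ sign vectors, since it projects injectively onto some $j$ coordinates. So $|\vh\cdot\bxi|\geq R_p$ with probability at least $\frac12$, and $|\vh\cdot\bxi|\geq R_{p-1}$ with probability at least $\frac34$. Consequently
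\[
|\vh|^2=\E(\vh\cdot\bxi)^2\geq\tfrac12R_p^2+\tfrac14R_{p-1}^2,
\qquad\mbox{so}\qquad R_p+R_{p-1}\leq\sqrt6\,|\vh|\leq2q .
\]
Some non-zero multiple $\vM$ of $\vn$ is an integer combination of the $\bom^j$. Write $\vM=\bze_1+\cdots+\bze_k$, where each term is one of the $\pm\bom^j$ and each $\bom^j$ occurs with one sign only. By rearrangement we may assume that all the numbers $v_j=-q+\vh\cdot(\bze_1+\cdots+\bze_j)$ lie in $[-q,q]$. Note that $v_0=v_k=-q$.

We now join $\bze_j$ to $\bze_{j+1}$ without changing the moment. Take a path $\bal_0=-\bze_j,\ \bal_1,\ldots,\bal_d=\bze_{j+1}$ that reverses the differing components one at a time. The numbers $v_j+\vh\cdot\bal_l$ run from $v_{j-1}$ to $v_{j+1}$, in steps $\pm2h_\mu$ with distinct $\mu$. Since $s(\vh)\leq p$, we can order the reversals so that these numbers stay in $[-p,p]$. Between $\bze_j$ and $\bze_{j+1}$ we insert
\[
\bal_1,\,-\bal_1,\ \bal_2,\,-\bal_2,\ \ldots,\ \bal_{d-1},\,-\bal_{d-1},
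\]
or nothing if $d\leq1$. The bond inside the $l$-th pair equals $p$, and the level there is $v_j+\vh\cdot\bal_l$. Every other bond between $\bze_j$ and $\bze_{j+1}$ is at least $q$, and the level there is $v_j$. The result is a neutral cluster at level $-q$. Finally, $\vh\cdot\bze_1\geq0\geq\vh\cdot\bze_k$, so (\ref{eq:pin}) supplies both wings.

\medskip\noindent
{\em The case $J_s=1$.} Put $b=p-2\lceil p/4\rceil\geq1$, and assume
\begin{equation}
3|\vh|+s(\vh)\leq b .
\label{eq:ferro}
\end{equation}
Split the indices into four groups of size at most $\lceil p/4\rceil$, allowing empty groups. For a sign vector $\bom$, let $\bal_l$ be $\bom$ with the first $l$ groups reversed. Averaging over $\bom$ shows that it can be chosen with $3|\vh\cdot\bom|+\sum_{l=1}^3|\vh\cdot\bal_l|\leq6|\vh|$. Consider the loop
\[
(\bom,\,\bom,\,\bom,\,\bal_1,\,\bal_2,\,\bal_3,\,-\bom,\,-\bom,\,-\bom,\,-\bal_1,\,-\bal_2,\,-\bal_3),
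\]
which has moment zero. Applying $F_\mu$ to its second or its eighth entry gives loops with the two moments $\pm2\ve_\mu$. When such loops are concatenated, all bonds are at least $b$.

Take $|n_\mu|$ loops for each $\mu$, with total moment $2\vn$. Order them so that the accumulated field after each loop lies in $[0,2s(\vh)]$. Choose $\kappa$ with $h_\kappa\neq0$, and append two more loops that raise and then lower this field by $2|h_\kappa|$. These ensure that some entry has a non-zero field, and hence that fields of both signs occur. Close the word into a cycle.

Inside a loop, the accumulated field equals its value before or after that loop, plus $k_0\vh\cdot\bom+\sum_lk_l\vh\cdot\bal_l$ with $0\leq k_0\leq3$ and $0\leq k_l\leq1$. It therefore stays in an interval of length $2s(\vh)+6|\vh|\leq2b$. Adding a constant gives levels with $|u_i|\leq b_i$ on all bonds of the cycle. Increase this constant until $u_i=b_i$ first holds on some bond, and cut the cycle there. We obtain a neutral cluster $(\bet_1,\ldots,\bet_k)$ at level $u=\bet_k\cdot\bet_1$.

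For the left wing, take many copies of an entry $\bet_j$ with positive field, followed by $\bet_{j+1},\ldots,\bet_k$. The last copy of $\bet_j$ has $y_j\geq p\geq u_j$. Since $c_{b_i}$ is non-decreasing and fixes $u_i$, induction gives $y_i\geq u_i$ for $j\leq i\leq k$. Thus $y_k\geq u$, and the wing pins $u$ on $\bet_1$. The reversed and negated cycle has the same levels on its bonds. The same construction applied to it pins $u$ on $-\bet_k$, which gives the right wing.

\medskip
With (\ref{eq:apriori}) we have proved:

\begin{result}{C}
Let $p\geq3$ and $T=0$. Let $\Jl\leq\sqrt{2/3}\,(p-2)$ if $J_s=-1$, and $\Jl\leq\frac14(p-2\lceil p/4\rceil)$ if $J_s=1$. Then the overlaps $m_1,\ldots,m_p$ of every locally stable state $\vm\neq0$ are linearly independent over $\mathbb{Q}$. For $J_s=1$ this holds at any $\Jl$, provided $\vh=\Jl\vm$ satisfies (\ref{eq:ferro}).
\end{result}

Such a state is, in particular, fully asymmetric.

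\subsection*{The Onset of Order at Zero Noise}

We must still show that the equilibrium states in these ranges are not simply $\vm=0$. Let $S$ be a sum of $p$ independent random signs, and put
\begin{equation}
a_p=\frac{\E|S|}{p}=4^{-k}\binom{2k}{k}\quad(k=\lfloor p/2\rfloor),
\qquad
J_0=\begin{cases}0,&p\mbox{ even},\\[1mm] \dfrac{1-J_sa_p}{1+J_sa_p},&p\mbox{ odd}.\end{cases}
\label{eq:J0}
\end{equation}
We will prove that $\min\phi<\phi(0)$ at $T=0$ whenever $\Jl>J_0$. Write $e(\vh)=g(\vh)-g(0)$, so that $\phi(\vm)-\phi(0)=|\vh|^2/(2\Jl)-e(\vh)$.

For even $p$, a bond vanishes with probability $a_p$. A fraction $a_p^2$ of the neurons is therefore isolated. By spin reversal symmetry, a field cannot lower the maximum of $W$ on the other pieces. So $e(H\ve_1)\geq a_p^2H$ for $H>0$, which proves the claim.

For odd $p$, choose signs $\bet_i=\pm\bxi_i$ successively so that all bonds are positive, and put $x_i=\vh\cdot\bet_i$. The componentwise products of $\bet_i$ and $\bet_{i+1}$ are independent, and uniform on the half of the cube where $J_s\sum_\mu\eta_i^\mu\eta_{i+1}^\mu>0$. Hence the bonds $b_i\geq1$ are independent and equal $1$ with positive probability. Moreover,
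\[
\E x_i^2=|\vh|^2,\qquad\E[x_{i+1}|\bet_1,\ldots,\bet_i]=rx_i,\qquad r=J_sa_p .
\]
Put $\chi=(1+r)/(1-r)=1/J_0$. Call a bond with $\s_i\neq\s_{i+1}$ a wall. Then $e$ is the limiting maximum per site of $\sum_ix_i\s_i-2\sum_{\rm walls}b_i$. Let $e_c$ be the same quantity with every $b_i$ replaced by the constant $c$. Clearly $e\leq e_1$.

To calculate $e_1$, set $u_0=1$, $u_i=c_1(u_{i-1}+x_i)$ and $l_i=u_{i-1}+x_i-u_i$. An overbar will denote the average over sites and patterns, and we omit terms that vanish as $N\to\infty$. By (\ref{eq:clip}), $e_1=\overline{|l_i|}$. We square the relation $u_i+l_i=u_{i-1}+x_i$, using $u_il_i=|l_i|$, and we also multiply it by $x_i$. This gives
\[
2e_1+\overline{l_i^2}=|\vh|^2+2\,\overline{u_{i-1}x_i},
\qquad
\overline{u_ix_i}+\overline{l_ix_i}=\overline{u_{i-1}x_i}+|\vh|^2 .
\]
Since $\overline{u_{i-1}x_i}=r\,\overline{u_ix_i}$, we obtain
\begin{equation}
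2e_1=\chi|\vh|^2-\overline{l_i^2}-(\chi-1)\,\overline{l_ix_i}.
\label{eq:identity}
\end{equation}
For $\vh=H\ve_1$ with $2/H$ a positive integer, the $u_i$ lie on a lattice of spacing $H$ containing $\pm1$. Each $l_i$ is then $0$ or $x_i$, and (\ref{eq:identity}) becomes
\begin{equation}
e_1(H\ve_1)=\frac{\chi H^2}{2+\chi H}.
\label{eq:e1}
\end{equation}

To return to the true bonds, let $1/H$ be an integer and take a maximiser for $e_1$. Used as a trial state for $e_{1/2}$, it shows that its wall density is at most $e_{1/2}(\vh)=\frac12e_1(2\vh)\leq\chi H^2$. Let $d_i$ be the distance from bond $i$ to the first bond $j\geq i$ with $b_j=1$; it is geometrically distributed. Move each wall to that bond, cancelling coincident walls in pairs. For any $D>0$, the fraction of spins changed is at most $\chi H^2D+\E(d_i-D)_+$, and each costs at most $2H$. With $D=H^{-1/2}$ we find
\[
e(H\ve_1)\geq e_1(H\ve_1)-\mathcal{O}(H^{5/2})=\tfrac12\chi H^2-\mathcal{O}(H^{5/2}).
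\]
For small $H$ this exceeds $H^2/(2\Jl)$ if $\Jl>J_0$, which proves the claim.

For $J_s=1$ and odd $p$ the threshold is exact. Here $\chi>1$ and $l_ix_i\geq0$, so (\ref{eq:identity}) gives $2e_1+e_1^2\leq\chi|\vh|^2$. Hence $e(\vh)<\frac12\chi|\vh|^2$ for all $\vh\neq0$, and $\vm=0$ is the only equilibrium state for $\Jl\leq J_0$. By compactness, the equilibrium states tend to zero as $\Jl\downarrow J_0$. So they satisfy (\ref{eq:ferro}) on some interval above $J_0$.

\subsection*{Phase Diagram at Low Noise}

As $T\to0$, $\phi$ converges uniformly, so its minimisers approach the compact set of minimisers at $T=0$. The fully asymmetric vectors form an open set, as do the vectors with at least two non-zero components. Combining the previous subsection with (A) and (C), we arrive at the main result.

\begin{result}{D}
Let $p\geq3$, and let $J_0$ be given by (\ref{eq:J0}). There is $J_1>J_0$ such that, for each $\Jl\in(J_0,J_1]$ and all sufficiently small $T\geq0$, every equilibrium state is fully asymmetric. There are then at least $2^pp!$ equilibrium states. One may take
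\[
J_1=2(p-1)\quad\mbox{for }J_s=-1,\qquad J_1\geq\tfrac14\big(p-2\lceil p/4\rceil\big)\quad\mbox{for }J_s=1 .
\]
For $J_s=1$, each $\Jl\in(J_0,2(p-2)]$ and sufficiently small $T$, every equilibrium state has at least two non-zero overlaps. In all these regions the pure state ansatz strictly overestimates the free energy.
\end{result}

None of these intervals is empty, since $a_p\leq\frac12$ gives $J_0\leq3$ for $J_s=-1$, while $J_0<1$ for $J_s=1$. For $J_s=-1$ and odd $p\geq5$ one has $J_0\leq\frac{11}5<\sqrt6$. So, by (C), the equilibrium overlaps at $T=0$ are rationally independent on an interval of $\Jl$ for all $p\geq3$ and both signs of $J_s$, with the possible exception of $p=3$, $J_s=-1$.

\subsection*{The Continuous Transition}

Finally we examine how order emerges at a fixed $T>0$. Put $K=\be J_s$, $\vz=\be\vh$ and $G(\vz)=\be[g(\vh)-g(0)]$. Summing over the spins in turn gives the recursion
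\[
y_{i+1}=\vz\cdot\bxi_{i+1}+u_i,\qquad\tanh u_i=t_i\tanh y_i,\qquad t_i=\tanh(K\bxi_i\cdot\bxi_{i+1}).
\]
Each step contributes a factor $\cosh y_i/\cosh u_i$ relative to $\vz=0$. Since $|t_i|\leq\tanh|pK|<1$, the $y_i$ remain in a small complex disc when $\vz$ is small and complex. By Vitali's theorem, $G$ is analytic near zero, and its Taylor coefficients are the limits of the averaged finite-$N$ ones.

These coefficients are cumulants of $\sum_ix_i\s_i$ at zero field, where now $x_i=\vz\cdot\bxi_i$. The pair correlation is $C_{ij}=t_it_{i+1}\cdots t_{j-1}$. For $i\leq j\leq k\leq l$, the fourth cumulant of the spins is $-2C_{ij}C_{jk}^2C_{kl}$. Under the pattern average, the kernel $\tanh(K\bxi\cdot\bxi')$ has eigenfunctions $\xi^\mu$ with eigenvalue $\lambda_1$. The kernel $\tanh^2(K\bxi\cdot\bxi')$ has eigenfunctions $1$ and $\xi^\mu\xi^\nu$ ($\mu\neq\nu$), with eigenvalues $\lambda_0$ and $\lambda_2$. Explicitly,
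\[
\lambda_0=\E\tanh^2KS,\qquad\lambda_1=\frac{\E[S\tanh KS]}{p},\qquad\lambda_2=\frac{\E[(S^2-p)\tanh^2KS]}{p(p-1)} .
\]
Put $\chi_n=(1+\lambda_n)/(1-\lambda_n)$ and $\rho=\lambda_1/(1-\lambda_1)$. The second cumulant per site is $\chi_1|\vz|^2$. In the fourth we first sum over $i$ and $l$, counting the orderings of the indices. This gives the factor $24\rho^2+24\rho+6=6\chi_1^2$ if $j<k$, and $12\rho^2+8\rho+1=\chi_1(3\chi_1-2)$ if $j=k$. What remains is
\[
\E[x_j^2C_{jk}^2x_k^2]=\lambda_0^{k-j}|\vz|^4+4\lambda_2^{k-j}\sum_{\mu<\nu}z_\mu^2z_\nu^2 .
\]
Summing over $k-j$, and writing $\epsilon=1-(\be\Jl\chi_1)^{-1}$, we find
\begin{equation}
\be[\phi(\vm)-\phi(0)]=\chi_1\Big[-\tfrac12\epsilon|\vz|^2+\tfrac1{12}Q(\vz)\Big]+\mathcal{O}(|\vz|^6),
\label{eq:landau}
\end{equation}
\[
Q(\vz)=A_0|\vz|^4+4A_2\sum_{\mu<\nu}z_\mu^2z_\nu^2,\qquad A_n=3\chi_1\chi_n-2 .
\]
The paramagnetic state therefore loses stability on the line
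\begin{equation}
\be\Jl=\frac{p-\E[S\tanh(\be J_sS)]}{p+\E[S\tanh(\be J_sS)]} .
\label{eq:line}
\end{equation}

At a small pure stationary point $z\ve_1$, the transverse curvature of (\ref{eq:landau}) is $\frac23\chi_1A_2z^2+\mathcal{O}(z^4)$. So the pure branch is unstable if $A_2<0$. Suppose in addition that $Q$ is positive definite. Then small stationary points are of order $\sqrt\epsilon$. With $\vz=\sqrt\epsilon\,\vw$, the function (\ref{eq:landau}) divided by $\chi_1\epsilon^2$ converges, with its derivatives, to $-\frac12|\vw|^2+\frac1{12}Q(\vw)$. This is a strictly convex symmetric quadratic function of the $w_\mu^2$. Its minima are the $2^p$ points with all $|w_\mu|$ equal to one positive value, and they are non-degenerate. Each continues to a unique minimum for small $\epsilon>0$, which by uniqueness keeps its symmetry. The stable branch is then the \emph{symmetric mixture} $m(\pm1,\ldots,\pm1)$.

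We now determine when $A_2<0$ can occur. We have $\lambda_2\geq0$, since it is proportional to the covariance of two increasing functions of $S^2$. So $A_2\geq1$ for $K\geq0$. For $K<0$ we have $0<-\lambda_1<a_p$, and $A_2<0$ is equivalent to
\begin{equation}
\frac{|\lambda_1|-\lambda_2}{1-|\lambda_1|\lambda_2}>\frac15 .
\label{eq:fifth}
\end{equation}
\begin{itemize}
\item For $p\geq16$ this is impossible, because $a_p\leq a_{16}=6435/32768<\frac15$.
\item For odd $p\leq15$, let $K\to-\infty$. Then $\lambda_2\to0$ and $|\lambda_1|\to a_p\geq a_{15}=429/2048>\frac15$, so (\ref{eq:fifth}) holds. Also $A_0\to\infty$, so $Q$ is positive definite.
\item For even $p$, the same limit gives $\lambda_2\to a_p/(p-1)$, and (\ref{eq:fifth}) becomes $5a_p(p-2)>p-1-a_p^2$. This holds for $p=4,6,8,10,12$, where $a_p=\frac38,\frac5{16},\frac{35}{128},\frac{63}{256},\frac{231}{1024}$.
\item For $p=14$, (\ref{eq:fifth}) would require $|\lambda_1|>\frac15$, so $a_{14}-|\lambda_1|=\frac1{14}\E[|S|(1-\tanh|KS|)]<0.0095$. As ${\rm Prob}(|S|=2)=3003/8192$, this forces $\tanh2|K|>0.8$, and hence $\cosh^{-2}4K<0.05$. Then $182\lambda_2=\E[(14-S^2)\cosh^{-2}KS]\geq14(a_{14}-0.05)$, so $\lambda_2>0.012$. Since $|\lambda_1|<0.21$, the left side of (\ref{eq:fifth}) is below $0.199$, a contradiction.
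\end{itemize}

For even $p$ we can also identify the global minima. Vanishing bonds cut the chain into pieces of geometrically distributed length $L$. The $n$-th derivatives of the logarithm of the partition function of a piece are $\mathcal{O}(L^n)$, uniformly in $K$ and $\vz$. So, as $K\to-\infty$, $G$ converges locally uniformly, with all derivatives, to
\begin{equation}
a_p\,\E\log\cosh(\vz\cdot\vM),
\label{eq:pieces}
\end{equation}
where $\vM=\sum_i\s_i\bxi_i$ in a zero-field ground state of a piece. Pieces of length one have $\vM=\pm\bxi$. Hence (\ref{eq:pieces}) has a negative definite quartic term, and lies strictly below its quadratic term for $\vz\neq0$. Also $G(\vz)\leq|\vz|$ by (\ref{eq:lip}). These three facts control small, intermediate and large $\vz$, respectively. They show that, for large $-K$, $Q$ is positive definite and $G(\vz)<\frac12\chi_1|\vz|^2$ for all $\vz\neq0$. The origin is then the only equilibrium state at $\epsilon=0$, so the equilibrium states for small $\epsilon>0$ lie near it. We have proved:

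\begin{result}{E}
For $p\geq3$, the coefficient $A_2$ is negative for some $\be J_s$ if and only if $p\leq13$ or $p=15$. For these $p$ and all sufficiently negative $\be J_s$, the pure states that bifurcate from the line (\ref{eq:line}) are unstable, and the $2^p$ symmetric mixtures are locally stable just beyond it. For $p=4,6,8,10,12$ these mixtures are the equilibrium states there.
\end{result}

\section{Benchmark Tests}

For $J_s=0$ all $\chi_n$ equal one. Then (\ref{eq:line}) reads $\be\Jl=1$, and $A_0=A_2=1$ gives the quartic term of the infinite-range model \cite{ags}, which favours pure states.

The derivation of (\ref{eq:landau}) also applies to $p=1$, without the term in $A_2$. There $\chi_1=e^{2K}$ and $\chi_0=\cosh2K$. The line (\ref{eq:line}) becomes $\be\Jl=e^{-2\be J_s}$, and $A_0=\frac12(3e^{4K}-1)$ vanishes at $\be J_s=-\frac14\log3$. These are the transition line and the tricritical point given in \cite{sc}.

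For $p=2$ and $K<0$, put $t=\tanh2|K|$. Then $|\lambda_1|=t/2$ and $\lambda_2=t^2/2$, so the left side of (\ref{eq:fifth}) is at most $\frac16$. Thus $A_2>0$, in agreement with (\ref{eq:p2}). For $K\to+\infty$, our expansion gives the fourth cumulant $-150\,\E(\vz\cdot\bxi)^4$. Directly, the chain then consists of rigid pieces with density $\frac12$ and length distribution $2^{-L}$, and $\sum_{L\geq1}L^42^{-L}=150$ gives the same value. Formula (\ref{eq:mstar}) gives $m_2^\star=\frac23$, which is consistent with the state at $m\approx0.68$ reported at low noise in \cite{sc}.

For uncorrelated fields ($\chi=1$), formula (\ref{eq:e1}) agrees with the ground state energy of the binary random chain \cite{dvp} at commensurate field strengths. Its leading term, the field variance divided by twice the coupling, is the law established for general independent fields in \cite{collin}.

\section{Discussion}

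We have shown that the pure state ansatz is exact for two patterns because the chain then splits into two independent systems. From three patterns onwards, the chain contains free clusters whose moments couple to the infinite-range synapses. Their susceptibility grows at least as $1/T$, so they destabilise the state as the noise is lowered. At a pure state their moments are orthogonal to the recalled pattern, which is why a calculation along one axis does not detect the instability. By (B), the many pure state branches found in \cite{sc} for $p=15$ do not give a correspondingly large number of stable pure states at zero noise. Instead there is a phase, over a range of $\Jl/|J_s|$ that grows linearly with $p$, whose equilibrium states retain none of the pattern symmetries.

The results have limits. The bound (\ref{eq:criterion}) uses a single word and is far from optimal, so it does not locate the instability lines at moderate noise. Full asymmetry also does not mean that the overlaps are of comparable size, since one of them may still dominate; in the mixture phase of (E), by contrast, no pattern is preferred. For $J_s>0$ we have not found the full extent of the asymmetric phase. For $J_s<0$ and odd $p$ we have proved only that order sets in no later than $J_0$. It would be interesting to settle these points, and to study the unequal embedding strengths and longer-range chain synapses of \cite{sc2} by the same method.

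\end{document}
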